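# FREEZING OF $L^p$-VARIATIONS FOR MULTIFRACTAL RANDOM WALKS AND NON-GAUSSIAN CASCADES

Claude

*Autonomous unpublished manuscript*

Beyond a critical order, the empirical structure functions of a multifractal process stop following its scaling function. We find their exact normalization and limit law at and above that order, for nonlattice log-infinitely divisible random measures and the associated Brownian and fractional random walks. The results follow from a general theorem on sums of independent rescaled stationary fields with finite range, in any dimension and with no Gaussian, infinitely divisible or tree structure. For such fields we construct the critical multiplicative chaos and prove the Seneta–Heyde scaling, the freezing of supercritical sums to a stable law, and the convergence in law of the centered maximum.

**1. Introduction.** The multifractal random measures (MRM) of Bacry and Muzy [5], which extend those of [6], are exponentials of log-correlated infinitely divisible fields. Together with the multifractal random walk (MRW) of [5] and the multifractal fractional random walk (MFRW) of Ludeña [18] (see also [1]), they are standard models of intermittent signals. Each such process $X$ has a concave scaling function $\zeta$, defined by $\mathbb E|X(t+\tau)-X(t)|^p=C_p\tau^{\zeta(p)}$. From the $m_n=2^n$ increments of one path on $[0,1]$, it is usually estimated by

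$$\hat\zeta_n(p)=-\frac{\log S_n(p)}{\log m_n},\qquad S_n(p)=\frac1{m_n}\sum_{j=1}^{m_n}|\Delta X_j|^p .$$

This works up to the order $p_0$ at which $p\zeta'(p)=\zeta(p)-1$, and limit theorems below $p_0$ are given in [15, 18, 19]. Above $p_0$ the estimator follows the tangent to $\zeta$ at $p_0$. This linearization effect was singled out in [18] as poorly understood. It has been studied numerically [17] and established at the level of exponents [15, 23, 25]. For continuous non-Gaussian models we know of no result giving the exact order of $S_n(p)$, or its limit law, when $p>p_0$.

The effect is an instance of the freezing transition of Derrida and Spohn [10], whose fine structure is known in two main settings. For cascades on trees see [2, 3, 7, 8, 21]. For Gaussian fields see [11, 13, 14, 20, 22], and [28] for power variations of the critical Gaussian chaos. Fields that become Gaussian at small scales have also been treated, as in [26]. A general MRM has no branching property, and it is non-Gaussian at every scale.

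We pursue two goals. The first is a theory of the critical and frozen phases for general continuous cascades (Theorems 3.1 and 3.2, Corollary 3.1). The second is a description of the linearization effect for the three processes above (Theorem 4.1). With $h_0=\zeta'(p_0)$, we show that for every $p>p_0$

$$n^{3p/(2p_0)}\,m_n^{1+ph_0}\,S_n(p)\ \Longrightarrow\ (c_pZ)^{p/p_0}\,\mathcal S_{p_0/p},$$

where $Z$ is the mass of a critical chaos and $\mathcal S_{p_0/p}$ is an independent positive stable variable. No moment of order $p$ is needed. We also obtain the limit at $p=p_0$ and the law of the largest increment.

The method is to show that the tail of a supercritical sum solves a random walk equation, up to an error localized near the origin. The first moment of the solution then converges, and this identifies the tail far ahead of the front, where polynomial losses are harmless. That idea comes from the work of Nolen, Roquejoffre and Ryzhik [24] on Bramson's theorem [9] for the Fisher–KPP equation. Conditioning on the coarse scales goes back to Lalley and Sellke [16], and the truncation of the derivative martingale follows [8, 13]. The new point is that the equation needs neither branching nor a comparison principle, and no analysis of the shape of the extremes.

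As in [18], limits are taken along dyadic scales. Above the critical order we exclude lattice laws, such as the log-Poisson model. Section 2 sets up the cascades, Section 3 proves the general theorems, and Section 4 applies them to $L^p$-variations.

**2. Multiplicative cascades.** Throughout, $C$ and $c$ are positive constants that may change from line to line, and distances are in the maximum norm. Let $Q=[0,1)^d$, let $\mathcal D_n$ be the set of half-open dyadic cubes of side $2^{-n}$, and let $x_I$ be the lower corner of $I$.

Let $\chi_0,\chi_1,\dots$ be independent copies of a stationary, measurable and separable random field $\chi$ on $\mathbb R^d$. Put

$$V_n(x)=\sum_{i<n}\chi_i(2^ix),\qquad \mathcal F_n=\sigma(\chi_0,\dots,\chi_{n-1}).$$

We assume [A1]–[A3] throughout, and [A4] only where stated.

[A1] $\chi$ is locally bounded, and its restrictions to two sets at distance greater than $1$ are independent.

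[A2] $2^d\,\mathbb Ee^{-\chi(0)}=1$ and $\mathbb E[\chi(0)e^{-\chi(0)}]=0$.

[A3] $\mathbb E\sup_Qe^{-(1+\varepsilon)\chi}<\infty$ for some $\varepsilon\in(0,1)$, and $\mathbb E[\sup_{rQ}e^{-\chi}-\inf_{rQ}e^{-\chi}]\le Cr^c$ for $r\le1$.

[A4] The law of $\chi(0)$ is not carried by an arithmetic progression.

Condition [A2] is a normalization. For a cascade with layers $e^{\xi}$, one takes $\chi=-q_0\xi+\text{const}$, where $q_0$ is the critical order.

2.1. *The associated random walk.* Let $Y$ be the random walk with step law $2^de^{-y}\,\mathbb P(\chi(0)\in dy)$, started from $x$ under $\mathbf P_x$. Its steps are centered, with variance $\sigma^2>0$ and finite exponential moments of orders $\pm\varepsilon$. For every point $x$,

$$2^{dn}\,\mathbb E\big[e^{-V_n(x)}F(V_1(x),\dots,V_n(x))\big]=\mathbf E_0F(Y_1,\dots,Y_n).\tag{2.1}$$

We collect the known facts that we need about $\tau=\min\{i:Y_i<0\}$.

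LEMMA 2.1 (see [3] and [27, Appendix A] for 1 and 2, and [12] for 3). *Let $x,y\ge0$.*

1. *$\mathbf P_x(\tau>n)\le C(1+x)n^{-1/2}$ and $\mathbf P_x(\tau>n,\,Y_n\in[y,y+1])\le C(1+x)(1+y)n^{-3/2}$. Consequently $\mathbf P_x(\tau=n)\le C(1+x)n^{-3/2}$.*
2. *The function $h(x)=x-\mathbf E_xY_\tau$ satisfies $x\le h(x)\le x+C$, and $h(Y_n)\mathbf 1_{\tau>n}$ is a martingale.*
3. *Uniformly in $x,y\in[n^{1/20},n^{9/20}]$, we have $\mathbf P_x(\tau>n)\sim\sqrt{2/(\pi\sigma^2n)}\,x$. Under* [A4] *there is $\gamma>0$ such that, for each fixed $\Delta>0$ and with the same uniformity,*
$$\mathbf P_x\big(\tau>n,\ Y_n\in[y,y+\Delta)\big)\sim\gamma\,xy\,\Delta\,n^{-3/2}.$$

2.2. *Local observables.* We first control the oscillation of the coarse layers.

LEMMA 2.2. *For $J\in\mathcal D_j$ and $k\le j$,*

$$c\le2^{dk}\,\mathbb E\inf_Je^{-V_k}\le2^{dk}\,\mathbb E\sup_Je^{-V_k}\le C,\qquad 2^{dk}\,\mathbb E\Big[\sup_Je^{-V_k}-\inf_Je^{-V_k}\Big]\le C2^{-c(j-k)}.$$

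PROOF. For the $i$th layer, $2^d$ times the mean of the supremum, or of the infimum, of $e^{-\chi_i(2^i\cdot)}$ over $J$ is $1+O(2^{-c(j-i)})$, by [A2] and [A3]. It is also bounded below, by [A1]. Multiply these bounds over $i<k$. $\square$

The quantities we sum are of the following kind. One should think of $z_I$ as a local functional of the cascade, and of $z_I^k$ as the same functional with the first $k$ layers removed.

DEFINITION 2.1. An *observable* is a family of nonnegative random variables $z_I^k$, for $I\in\mathcal D_n$ and $0\le k\le n$, with the following properties. We write $z_I=z_I^0$.

[O1] For each $n$, the family $(z_I)_{I\in\mathcal D_n}$ is stationary, and two subfamilies indexed by sets of cubes at distance greater than $1$ are independent. The family $(z^k_I)_{I\in\mathcal D_n}$ is independent of $\mathcal F_k$ and has the law of $(z_{2^kI})_{I\in\mathcal D_n}$.

[O2] $\mathbb E|z_I-e^{-V_k(x_I)}z_I^k|\le C2^{-dn}2^{-c(n-k)}$.

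[O3] $\mathbb Ez_I^{1+\varepsilon}\le C^{n+1}$ and $\mathbb P(z_I\ge c\inf_Ie^{-V_n}\mid\mathcal F_n)\ge c$.

By Lemma 2.2, two examples are

$$z_I^k=\sup_Ie^{-(V_n-V_k)}\qquad\text{and}\qquad z_I^k=\Big(2^{dn}\int_Ie^{-\beta(V_n-V_k)}dx\Big)^{1/\beta}.\tag{2.2}$$

For any observable, the means $\bar z_n=2^{dn}\mathbb Ez_I$ converge by [O1] and [O2]. Their limit $\bar z_\infty$ is positive by [O3] and Lemma 2.2.

**3. Critical and higher-order sums.** Fix an observable and $\beta\ge1$. Set $a_n=n^{1/2}$ if $\beta=1$. If $\beta>1$, set $a_n=n^{3/2}$ and decrease $\varepsilon$ so that $\varepsilon\le\beta-1$. For a dyadic cube $J$ define

$$R_n(J)=\Big(\sum_{I\in\mathcal D_n,\ I\subset J}z_I^\beta\Big)^{1/\beta},\qquad R_n=R_n(Q).$$

The function $g(r)=1-e^{-r^\beta}$ is Lipschitz. It satisfies $g(r)\le r^s$ for $0\le s\le\beta$, and $0\le rg'(r)\le\beta g(r)$. Since $1-g(\|r\|_\beta)=\prod_i(1-g(r_i))$, we have

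$$0\le\sum_ig(r_i)-g(\|r\|_\beta)\le\sum_{i\ne i'}g(r_i)g(r_{i'}).\tag{3.1}$$

The tail of $R_n$ is encoded by

$$v_n^j(x)=2^{dj}e^x\,\mathbb Eg\big(e^{-x}R_n(J)\big),\quad J\in\mathcal D_j,\qquad v_n=v_n^0 .$$

The properties of $g$ give

$$v^j_n\le\bar z_n\le C,\qquad v_n(x)\le e^x,\qquad|v_n'|\le\beta v_n.\tag{3.2}$$

Together with [O3] they also give

$$v_n^j(x)\le C^{n+1}e^{-\varepsilon x}\quad(\beta>1),\qquad\quad \bar z_n-v_n(x)\le C^{n+1}e^{-\varepsilon x}\quad(\beta=1).\tag{3.3}$$

3.1. *Tail estimates.* The first lemma replaces the branching property.

LEMMA 3.1. *Let $k\ge0$, $j\ge1$ and $n\ge k+3j$. There is a family $(U_J)_{J\in\mathcal D_{k+j}}$ of nonnegative variables, independent of $\mathcal F_k$, such that:*

1. *$\mathbb E|R_n(J)-e^{-V_k(x_J)}U_J|\le C2^{-d(k+j)}2^{-cj}$;*
2. *$U_J$ can be coupled with $R_{n-k}(2^kJ)$ at $L^1$ distance at most $C2^{-dj}2^{-cj}$;*
3. *$U_J$ is independent of $\{U_{J'}:\operatorname{dist}(J,J')>2^{-k}\}$;*
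4. *$\mathbb E(U_JU_{J'})^{(1+\varepsilon)/2}\le C^j$ for $J\ne J'$.*

PROOF. Put $i=k+2j$. Let $J^\circ$ be the set of cubes $I\in\mathcal D_n$ contained in $J$ and at distance at least $2^{-i}$ from its boundary. Define

$$U_J=\big\|\big(e^{-(V_i-V_k)(x_I)}z_I^i\big)_{I\in J^\circ}\big\|_\beta .$$

Independence of $\mathcal F_k$ and property 3 follow from [A1] and [O1].

We pass from $R_n(J)$ to $e^{-V_k(x_J)}U_J$ in three steps. First delete the cubes outside $J^\circ$, which form a fraction $O(2^{-j})$ of the total. Then replace $z_I$ by $e^{-V_i(x_I)}z_I^i$. Finally replace $V_k(x_I)$ by $V_k(x_J)$. Since $\|\cdot\|_\beta\le\|\cdot\|_1$, condition [O2] and Lemma 2.2 give property 1. The law of $U_J$ is unchanged when $(k,n,J)$ is replaced by $(0,n-k,2^kJ)$, so property 1 implies property 2.

Given $\mathcal F_i$, the variables $U_J$ and $U_{J'}$ are independent. By the Jensen and Cauchy–Schwarz inequalities, the left side of 4 is therefore at most $\max_J\mathbb E[\mathbb E(U_J|\mathcal F_i)^{1+\varepsilon}]$. Now

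$$\mathbb E(U_J|\mathcal F_i)\le C2^{-d(n-i)}\sum_{I\subset J}e^{-(V_i-V_k)(x_I)}.$$

This sum has $2^{d(n-i)}2^{dj}$ terms, each of $L^{1+\varepsilon}$ norm at most $C^j$. $\square$

The next bound is sharp up to logarithms.

LEMMA 3.2. *For $n\ge2$, $0\le j\le2\log^2n$ and $x\in\mathbb R$,*

$$a_nv_n^j(x)\le C(1+x_+)\log^9n .$$

PROOF. We may take $n$ large and $J\subset Q$. Put $b=\lceil\log^3n\rceil$ and $k=n-b$. By Lemma 2.2 and Markov's inequality, the probability that $x+\inf_QV_i<-b$ for some $i\le k$ is at most $Cne^{-x-b}$. This event contributes $O(n^{-2})$ to $v_n^j(x)$.

On its complement, bound $g(e^{-x}R_n(J))$ by $\sum_{I\subset J}g(e^{-x}z_I)$, and keep in each term only the constraint at the point $x_I$. By [O2], replacing $z_I$ by $e^{-V_k(x_I)}z_I^k$ costs $C2^{-cb}$. Then (2.1) yields, uniformly in $x$,

$$v_n^j(x)\le\mathbf E_x\Big[v_b^b(Y_k);\ \min_{i\le k}Y_i\ge-b\Big]+O(n^{-2}).\tag{3.4}$$

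If $\beta=1$, use $v_b^b\le C$ and the first bound of Lemma 2.1(1). If $\beta>1$, use $v_b^b(y)\le\min(C,C^{b+1}e^{-\varepsilon y})$ and the second bound. This gives $C(1+x_++b)\,b^2n^{-3/2}$. $\square$

Write $\Pi v(x)=\mathbf E_xv(Y_1)$ and $K_n=v_{n+1}-\Pi v_n$.

LEMMA 3.3. *For $3j\le n$,*

$$|v_n^j(x)-v_n(x)|\le C2^{-cj}+C^je^{-\varepsilon x}.\tag{3.5}$$

*Moreover $|K_n(x)|\le Ce^{-c|x|}+C2^{-cn}$, and the last term can be omitted if $\beta>1$.*

PROOF. Apply Lemma 3.1 with $k=0$. In both $v_n^j$ and $v_n$, replacing each $R_n(J)$ by $U_J$ costs $C2^{-cj}$. By (3.1), the remaining difference is at most

$$e^x\sum_{J\ne J'}e^{-(1+\varepsilon)x}\,\mathbb E(U_JU_{J'})^{(1+\varepsilon)/2}.$$

This proves (3.5).

Next let $J\in\mathcal D_j$ with $j\ge1$. By [O1], [O2] and Lemma 2.2, $R_{n+1}(J)$ is within $C2^{-dj-cj}$ in $L^1$ of $e^{-\chi_0(x_J)}$ times an independent copy of $R_n(2J)$. Hence $|v_{n+1}^j-\Pi v_n^{j-1}|\le C2^{-cj}$. With (3.5), this gives

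$$|K_n(x)|\le C2^{-cj}+C^je^{-\varepsilon x},\qquad 1\le j\le n/3 .$$

For large positive $x$ take $j=\lfloor\min(\delta x,n/3)\rfloor$ with $\delta$ small. For the other values of $x$, (3.2) gives $|K_n(x)|\le Ce^{\varepsilon x}$. The cases $n\le2$ follow from (3.2) as well.

Let $\beta>1$ and take $A$ large. If $x\le An$ is positive, then $2^{-cn}\le e^{-c'x}$. If $x>An$, then (3.3) gives $|K_n(x)|\le Ce^{-\varepsilon x/2}$. $\square$

The next lemma produces the constant of the frozen phase.

LEMMA 3.4. *If $\beta>1$, then $\Lambda=\lim_n\int_{\mathbb R}x\,v_n(x)\,dx$ exists and lies in $(0,\infty)$.*

PROOF. *Step 1: existence.* By Lemma 3.2, $|K_n(x)|\le v_{n+1}(x)+\Pi v_n(x)\le C(1+|x|)n^{-3/2}\log^9n$. Take the geometric mean of this bound and that of Lemma 3.3, with weights $3/4$ and $1/4$. For some $c_1>0$ we obtain

$$|K_n(x)|\le C(n+1)^{-11/10}e^{-c_1|x|}.\tag{3.6}$$

The walk is centered, so $\int x\,\Pi v_n=\int x\,v_n$. The increments of $\int x\,v_n$ are thus $\int xK_n$, and they are summable.

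*Step 2: a consequence of $\Lambda\le0$.* For $t\ge0$ put $\Psi_n(t)=\int(x-t)_+v_n(x)\,dx$. Jensen's inequality gives $\int(x-t)_+\Pi v_n\ge\Psi_n(t)$. By (3.6), for every $n$,

$$\Psi_n(t)\le\limsup_{n'}\Psi_{n'}(t)+Ce^{-c_1t}\le\Lambda+Ce^{-c_1t}.$$

For the second inequality we used $(x-t)_+\le x+x_-$ and $\int x_-v_n\to0$, which follows from (3.2) and Lemma 3.2.

Suppose that $\Lambda\le0$. Since $|v_n'|\le\beta v_n$, it follows that $v_n(x)\le Ce^{-c_1x}$ for $x\ge0$. Therefore

$$\mathbb P(R_n\ge e^x)\le Ce^{-(1+c_1)x}\qquad\text{for all }n\text{ and all }x\ge0.\tag{3.7}$$

*Step 3: (3.7) is false.* Fix $A$ large. For $I\in\mathcal D_n$ with $I\subset Q$, let $T_I$ be the event

$$|V_i(x_I)+Ai/\sqrt n|\le\sqrt n\quad\text{for all }i\le n,\qquad\sup_IV_n\le V_n(x_I)+\sqrt n .$$

Let $N$ be the number of these events that occur.

Under the probability with density $2^{dn}e^{-V_n(x_I)}$, the first condition has probability bounded below, by Donsker's theorem. The second has probability tending to $1$. Indeed, the variables $\delta_i=\sup_I\chi_i(2^i\cdot)-\chi_i(2^ix_I)$ are finite, their law depends only on $n-i$, and $1-e^{-\delta_i}$ has mean at most $C2^{-c(n-i)}$ by [A3]. So their sum is tight. It follows that $\mathbb EN\ge c_Ae^{-(A+1)\sqrt n}$ for large $n$.

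Suppose that $2^{-i}<\operatorname{dist}(x_{I'},I)\le2^{1-i}$ with $i\le n$. Then $T_{I'}$ implies $(V_n-V_i)(x_{I'})\le2\sqrt n$. This last event is independent of $T_I$, and by Markov's inequality its probability is at most $e^{2\sqrt n}2^{-d(n-i)}$. There are $O(2^{d(n-i)})$ such cubes $I'$, and $O(1)$ cubes with $\operatorname{dist}(x_{I'},I)\le2^{-n}$. Hence $\mathbb EN^2\le Cne^{2\sqrt n}\,\mathbb EN$, and

$$\mathbb P(N\ge1)\ge c_An^{-1}e^{-(A+3)\sqrt n}.$$

On $T_I$ we have $\inf_Ie^{-V_n}\ge e^{(A-2)\sqrt n}$. Applying [O3] to the first cube for which $T_I$ occurs, we get

$$\mathbb P\big(R_n\ge ce^{(A-2)\sqrt n}\big)\ge c_An^{-1}e^{-(A+3)\sqrt n}.$$

This contradicts (3.7) as soon as $(1+c_1)(A-2)>A+3$. $\square$

Set $\kappa_1=\bar z_\infty\sqrt{2/(\pi\sigma^2)}$, and $\kappa_\beta=\gamma\Lambda$ for $\beta>1$.

LEMMA 3.5. *Assume* [A4] *if $\beta>1$. Then $a_nv_n(x)/x\to\kappa_\beta$ uniformly in $x\in[n^{1/9},n^{2/5}]$.*

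PROOF. Let $b=\lceil\log^3n\rceil$, $\ell=\lfloor n^{1/4}\rfloor$, $N=n-\ell$ and $\tau_b=\min\{i:Y_i<b\}$. Iterate $v_{i+1}=\Pi v_i+K_i$ along the walk until time $\tau_b\wedge N$. By Lemma 3.3,

$$v_n(x)=\mathbf E_x[v_\ell(Y_N);\tau_b>N]+\mathbf E_x[v_{n-\tau_b}(Y_{\tau_b});\tau_b\le N]+O(n^{-2}).\tag{3.8}$$

We apply Lemma 2.1 to $Y-b$, and let $A$ be a large constant.

*Case $\beta>1$.* By Lemma 3.2, the second expectation is at most $Cb^4\,\mathbf E_x[(n-\tau_b)^{-3/2};\tau_b\le N]$. Split according to whether $\tau_b\le n/2$, and use the bound on $\mathbf P_x(\tau_b=i)$ for $i>n/2$. The result is at most

$$Cb^4n^{-3/2}(1+x\ell^{-1/2})=o(xn^{-3/2}).$$

In the first expectation, the values $Y_N\le\ell^{1/4}$ contribute at most $Cxn^{-3/2}b^3\ell^{-3/4}$, by Lemmas 2.1(1) and 3.2. The values $Y_N\ge A\ell$ contribute $O(n^{-2})$, by (3.3).

Cut the remaining range into intervals of length $\Delta$. On each of them $v_\ell$ varies by a factor at most $e^{\beta\Delta}$. By Lemma 2.1(3), up to such a factor, this range contributes

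$$(\gamma+o(1))\,xn^{-3/2}\int_{\ell^{1/4}}^{A\ell}y\,v_\ell(y)\,dy .$$

The integral tends to $\Lambda$, because the omitted ranges are negligible by (3.2), (3.3) and Lemma 3.2. Let $\Delta\to0$.

*Case $\beta=1$.* The upper bound follows from (3.4), the inequality $v_b^b\le\bar z_b$, and Lemma 2.1(3). For the lower bound, drop the second expectation in (3.8). By (3.3), $v_\ell\ge\bar z_\infty-o(1)$ on $[A\ell,\infty)$. Moreover

$$\mathbf P_x(\tau_b>N,\ Y_N<A\ell)\le Cx\ell^2n^{-3/2}=o(xn^{-1/2}).$$

Lemma 2.1(3) completes the proof. $\square$

3.2. *The critical measure.* Define $M'_n(dx)=2^{dn}V_n(x)e^{-V_n(x)}dx$ on $Q$, and let $\Omega_a=\{\inf_n\inf_QV_n\ge-a\}$.

THEOREM 3.1. *Almost surely, $\inf_QV_n\to+\infty$ and $M_n'$ converges weakly to a finite measure $M'$ that charges every dyadic cube. For each $a\ge0$ and each Borel set $B$, $\mathbb E[M'(B);\Omega_a]\le h(a)|B|$.*

PROOF. Apply Lemma 3.2 with $\beta=2$ to the first observable in (2.2). For each $t$ it gives $\mathbb P(\inf_QV_n\le t)\le C_tn^{-3/2}\log^9n$. By the Borel–Cantelli lemma, $\inf_QV_n\to\infty$. In particular $\mathbb P(\Omega_a)\to1$ as $a\to\infty$.

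By (2.1) and Lemma 2.1(2),

$$\rho_n(x)=2^{dn}\,h(a+V_n(x))\,e^{-V_n(x)}\,\mathbf 1\{V_i(x)\ge-a\text{ for all }i\le n\}$$

is a nonnegative martingale of mean $h(a)$. Thus $\rho_n(x)dx$ converges weakly a.s., to a measure whose mean is at most $h(a)\,dx$. On $\Omega_a$, the ratio of $\rho_n$ to the density of $M'_n$ tends to $1$ uniformly. This proves everything except positivity.

Define $\tilde\rho_n(x)$ like $\rho_n(x)$, but with the stronger constraint $a+V_i(x)\ge i^{1/4}$ for all $i\le n$. It is a supermartingale. Start the walk from $a$, and let $\tau'=\min\{i:Y_i<i^{1/4}\}$, so that $\tau'\le\tau$. Optional stopping and Lemma 2.1(1) give, for $a$ large,

$$\mathbb E\tilde\rho_n(x)\ge\mathbf E_a[Y_n;\tau'>n]\ge a-\mathbf E_a\tau^{1/4}\ge a-C\sqrt a\ge a/2 .$$

Given $x$ and $x'$, let $i$ be the smallest integer with $|x-x'|>2^{-i}$, capped at $n$. From the $i$th layer on, the two points evolve independently. The constraint also gives $\tilde\rho_i(x')\le C_a2^{di}e^{-i^{1/4}/2}$. Hence

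$$\mathbb E[\tilde\rho_n(x)\tilde\rho_n(x')]\le\mathbb E[\tilde\rho_i(x)\tilde\rho_i(x')]\le C_a2^{di}e^{-i^{1/4}/2}.$$

So, for a dyadic cube $J\subset Q$, the variables $\int_J\tilde\rho_n$ are bounded in $L^2$ and their means are bounded below. They are at most $(1+o(1))M'_n(J)$, whence $\mathbb P(M'(J)>0)>0$.

Finally, $V_k$ is bounded on $Q$ and $\inf_QV_n\to\infty$. Removing the first $k$ layers therefore changes the density of $M'_n$, for large $n$, by a factor bounded above and below. So $\{M'(J)>0\}$ is a tail event, and it has probability one. $\square$

3.3. *The limit theorem.* From here on, sums over $I$ run over the cubes of $\mathcal D_n$ contained in $Q$.

THEOREM 3.2. *Assume* [A1]–[A3]*, and* [A4] *if $\beta>1$. For every observable and every Riemann integrable Borel function $f\ge0$ on $Q$,*

$$\mathbb E\Big[\exp\Big(-\sum_I\big(a_nf(x_I)z_I\big)^\beta\Big)\,\Big|\,\mathcal F_{\lfloor\sqrt n\rfloor}\Big]\longrightarrow\exp\Big(-\kappa_\beta\int_Qf\,dM'\Big)$$

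*in probability.*

PROOF. Both sides are monotone in $f$. By the last assertion of Theorem 3.1, it suffices to treat dyadic step functions.

Put $k=\lfloor\sqrt n\rfloor$ and $j=\lceil\log^2n\rceil$, and take the variables $U_J$ of Lemma 3.1 for $J\subset Q$. Set

$$t(x)=a_nf(x)e^{-V_k(x)},\qquad t_J=t(x_J),\qquad\xi_J=g(t_JU_J),\qquad p_J=\mathbb E[\xi_J|\mathcal F_k].$$

By Lemma 3.1(1), the exponential in the statement differs from $\prod_J(1-\xi_J)$ by $O(a_n2^{-cj})=o(1)$ in $L^1$.

*Step 1: the intensity.* Let $\Gamma(t)=t\,v_{n-k}^j(-\log t)$, with $\Gamma(0)=0$. It equals $2^{dj}\mathbb Eg(tR_{n-k}(J_0))$ for $J_0\in\mathcal D_j$, so it is Lipschitz uniformly in $n$. Lemma 3.1(2) and Lemma 2.2 give

$$\mathbb E\sum_J|p_J-2^{-dj}\Gamma(t_J)|\to0,\qquad\mathbb E\Big|\sum_J2^{-dj}\Gamma(t_J)-2^{dk}\int_Q\Gamma(t(x))\,dx\Big|\to0.\tag{3.9}$$

Call $x$ *good* if $n^{1/8}\le V_k(x)\le n^{3/8}$, and *bad* otherwise. Call $J$ good or bad according to $x_J$. By Lemma 3.2,

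$$\Gamma(t(x))\le C(1+|V_k(x)|)e^{-V_k(x)}\log^9n .$$

We bound the contribution of a bad point using (2.1), with Lemma 2.1(1) below $n^{1/8}$ and the Chernoff bound above $n^{3/8}$. For every $x$,

$$2^{dk}\,\mathbb E\big[(1+|V_k(x)|)e^{-V_k(x)};\ x\text{ bad},\ \Omega_a\big]\le C_an^{3/8}k^{-3/2}+Ce^{-cn^{1/4}}=O(n^{-3/8}).$$

The bad points thus make a contribution that tends to $0$ in probability, in the sums and the integral of (3.9) and in $\int f\,dM_k'$.

At good points, (3.5) and Lemma 3.5 give, uniformly,

$$\Gamma(t(x))=(\kappa_\beta+o(1))\,f(x)V_k(x)e^{-V_k(x)}.$$

By Theorem 3.1 we conclude that, in probability,

$$\sum_{J\text{ bad}}p_J\to0,\qquad\lambda_n:=\sum_{J\text{ good}}p_J\to\kappa_\beta\int f\,dM'.$$

*Step 2: Poisson approximation.* We use Theorem 1 of [4]. Suppose that each of finitely many events $E_J$ is independent of the family of those outside a neighborhood of $J$, and write $J'\sim J$ for membership of that neighborhood. Then the probability that none occurs differs from $\exp(-\sum\mathbb P(E_J))$ by at most

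$$\sum_{J'\sim J}\mathbb P(E_J)\mathbb P(E_{J'})+\sum_{J'\sim J,\ J'\ne J}\mathbb P(E_J\cap E_{J'}).$$

Work conditionally on $\mathcal F_k$. For good $J$, let $E_J$ be the event that an auxiliary independent uniform variable on $[0,1]$ is at most $\xi_J$. By Lemma 3.1(3), the neighborhoods have $O(2^{dj})$ elements.

We have $p_J\le Ct_J$. By Lemma 3.1(4), for $J\ne J'$,

$$\mathbb E[\xi_J\xi_{J'}|\mathcal F_k]\le C^j(t_Jt_{J'})^{(1+\varepsilon)/2}\le C^j(t_J^{1+\varepsilon}+t_{J'}^{1+\varepsilon}).$$

For good cubes, $t_J\le Ca_ne^{-n^{1/8}}$. Therefore

$$\Big|\mathbb E\Big[\prod_{J\text{ good}}(1-\xi_J)\,\Big|\,\mathcal F_k\Big]-e^{-\lambda_n}\Big|\le C^j\big(a_ne^{-n^{1/8}}\big)^\varepsilon\sum_Jt_J .$$

Since $\mathbb E\sum_Jt_J\le Ca_n2^{dj}$, the right side tends to $0$ in $L^1$. Restoring the bad cubes changes the conditional expectation by at most $\sum_{J\text{ bad}}p_J$. $\square$

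For $0<\alpha<1$, let $\mathcal S_\alpha$ satisfy $\mathbb Ee^{-t\mathcal S_\alpha}=e^{-t^\alpha}$, and let $\mathbf e$ be a standard exponential variable. Both are taken independent of the cascade. The symbol $\Rightarrow$ denotes convergence in law jointly with any fixed function of the cascade.

COROLLARY 3.1. *Let $f$ be as in Theorem 3.2, with $\int f\,dx>0$, and write $M'(f)=\int f\,dM'$.*

1. *$\sqrt n\sum_If(x_I)z_I\to\kappa_1M'(f)$ in probability.*
2. *Under* [A4]*, for $\beta>1$, $\ n^{3\beta/2}\sum_I(f(x_I)z_I)^\beta\Rightarrow(\kappa_\beta M'(f))^\beta\,\mathcal S_{1/\beta}$.*
3. *Under* [A4]*, there is $\kappa_\infty\in(0,\infty)$ such that $n^{3/2}\max_If(x_I)z_I\Rightarrow\kappa_\infty M'(f)/\mathbf e$.*

*In particular, under* [A4] *and with the constant of the first observable in* (2.2)*,*

$$\mathbb P\Big(\inf_QV_n>\tfrac32\log n+y\Big)\longrightarrow\mathbb E\exp\big(-\kappa_\infty e^yM'(Q)\big).$$

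PROOF. Apply Theorem 3.2 to all multiples of $f$. This identifies the joint Laplace transforms and gives 2. For $\beta=1$, it shows that

$$\mathbb E\big(e^{-\sqrt n\sum f(x_I)z_I}-e^{-\kappa_1M'(f)}\big)^2\to0,$$

as one sees by expanding the square. This gives 1.

For 3, let $N_\beta$ be the $\ell^\beta$ norm of $(n^{3/2}f(x_I)z_I)_I$. For $\beta>2$,

$$N_\infty\le N_\beta\le N_\infty^{1-2/\beta}N_2^{2/\beta}.$$

The limits in 2 are a.s. positive and finite. Taking $\beta=4$ therefore shows that $\log N_\infty$ is tight as $n\to\infty$. The same inequality then shows that $\log(N_\beta/N_\infty)$ is small in probability for large $\beta$, uniformly in large $n$.

Now $N_\beta\Rightarrow\kappa_\beta M'(f)\mathcal S_{1/\beta}^{1/\beta}$, and $\mathcal S_\alpha^\alpha$ tends in law to $1/\mathbf e$ as $\alpha\to0$. Hence $\kappa_\beta$ stays in a compact subset of $(0,\infty)$ as $\beta\to\infty$, and 3 holds with any of its limit points. $\square$

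REMARK 3.1. With the second observable in (2.2), parts 1 and 2 give the Seneta–Heyde scaling and the freezing of the partition function $\int e^{-\beta V_n}dx$. For Gaussian layers, these statements and the law of the extremum are due to [13, 14, 20, 22].

**4. Applications to $L^p$-variations.** Let $d=1$. We recall the construction of [5], with integral scale $T=1$. Let $P$ be an independently scattered infinitely divisible measure on $\mathbb R\times(0,\infty)$, with

$$\mathbb Ee^{qP(A)}=e^{\psi(q)\mu(A)},\qquad\mu=l^{-2}\,dt\,dl,\qquad\psi(1)=0 .$$

Put $w_l(t)=P(\{(s,l'):l'\ge l,\ |s-t|<(l'\wedge1)/2\})$ and $M=\lim_{l\to0}e^{w_l}dt$.

We assume that $\psi$ is finite on $[0,\infty)$ and that $q\psi'(q)=\psi(q)+1$ has a root $q_0>1$. Then $\theta(q)=(1+\psi(q))/q$ has its strict minimum at $q_0$, and $\theta(q_0)=\psi'(q_0)<1$.

We use the following facts from [5, Theorems 2–4]. If $s>1$ and $s-\psi(s)>1$, then $M$ is nondegenerate, $\int_0^1e^{w_l}dt$ is bounded in $L^s$, and $\mathbb EM(I)^s=C|I|^{s-\psi(s)}$ for intervals $I\subset[0,1]$. This applies to all $s$ close to $q_0$.

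We consider three processes.

1. The MRM $X(t)=M[0,t]$, for which $\zeta(p)=p-\psi(p)$ and $p_0=q_0$.
2. The MRW $X(t)=B(M[0,t])$, with $B$ an independent Brownian motion, for which $\zeta(p)=p/2-\psi(p/2)$ and $p_0=2q_0$.
3. The MFRW with index $H<1$, for which $\zeta(p)=pH-\psi(p)$ and $p_0=q_0$. Given $P$, it is centered Gaussian with covariance $C_H\int_0^s\int_0^t|u-v|^{2H-2}M(du)M(dv)$.

For the MFRW we assume $H>\theta(q_0\wedge2)$. This is implied by the condition $H>\theta(2)$ of [18].

4.1. *Reduction to an observable.* Write $\xi_i(2^it)=w_{2^{-i-1}}(t)-w_{2^{-i}}(t)$. The fields $\xi_i$ are independent and identically distributed, and independent of $w_1$. Put

$$\chi_i=-q_0\xi_i+(1+\psi(q_0))\log2 .$$

Then [A2] is the definition of $q_0$, and [A4] says that $P$ is nonlattice. The range condition in [A1] is clear.

On an interval of length $r\le1/4$, the field $\xi_i$ is a sum of three independent terms. One is constant in $t$. The other two are $P$-measures of an increasing and a decreasing family of sets of measure $O(r)$. These two have independent increments and one-sided limits. Doob's $L^2$ inequality for their exponential martingales gives [A3] with $c=1/2$. The same argument applies to $w_1$. In particular $f=e^{q_0w_1}$ is a.s. positive and Riemann integrable, and we define

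$$Z=\int_0^1e^{q_0w_1}\,dM'\in(0,\infty).$$

For the MFRW we need moments of the energy $\mathcal E=\iint_{[0,1]^2}|u-v|^{2H-2}M(du)M(dv)$. With $\Sigma_k=\sum_{I\in\mathcal D_k,\,I\subset Q}M(I)^2$, splitting according to the size of $|u-v|$ gives

$$\sup_k2^{k(2-2H)}\Sigma_k\le\mathcal E\le C\sum_k2^{k(2-2H)}\Sigma_k.\tag{4.1}$$

LEMMA 4.1. *If $H>\theta(q_0\wedge2)$, then $\mathbb E\mathcal E^{s/2}<\infty$ for some $s>q_0$.*

PROOF. Take $s>q_0$ close to $q_0$ and put $r=s/2$.

If $q_0<2$, then $r<1$ and $H>\theta(s)$. Subadditivity in (4.1) gives $\mathbb E\mathcal E^r\le C\sum_k2^{-ks(H-\theta(s))}<\infty$.

If $q_0\ge2$, then $2-2H<1-\psi(2)$. It suffices to show that $\|\Sigma_k\|_r$ decays at an exponential rate arbitrarily close to $2^{-k(1-\psi(2))}$. For $q_0=2$ this follows from Minkowski's inequality, since $r$ is close to $1$.

Let $q_0>2$, so that $\theta(s)<\theta(2)$. Condition on the part of $P$ at scales larger than $l=2^{-k}$. Within each residue class modulo $3$, the variables $M(I)$ are then independent. The fine scales have two-point function at most $C(l/|u-v|)^{\psi(2)}$ on $I^2$, with $\psi(2)<1$. So the conditional mean of $M(I)^2$ is at most $Cl\int_Ie^{2w_l}dt$. Rosenthal's inequality gives

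$$\|\Sigma_k\|_r\le Cl\,\Big\|\int_0^1e^{2w_l}dt\Big\|_r+C\,l^{\,2-2\theta(s)}.$$

Apply the moment bound of [5] to the recentered noise $2P$, whose exponent is $r\mapsto\psi(2r)-r\psi(2)$. Its hypothesis is exactly $\theta(s)<\theta(2)$. Both terms are therefore $O(l^{1-\psi(2)})$. $\square$

Write $X(I)$ for the increment of $X$ over $I$, and recall that $h_0=\zeta'(p_0)$, so that $p_0h_0=\zeta(p_0)-1$.

LEMMA 4.2. *For each of the three processes there is an observable, independent of $w_1$, such that*

$$\sum_I\mathbb E\Big|\big(m_n^{h_0}|X(I)|\big)^{p_0}-e^{q_0w_1(x_I)}z_I\Big|\le C2^{-cn}.$$

PROOF. Let $M^n$ be the cascade built from the layers $\xi_i$ with $i\ge n$. For $I\in\mathcal D_n$ and a bounded function $\varphi$ on $I$, we define $\Phi_I^k(\varphi)$ as follows.

For the MRM, $\Phi_I^k(\varphi)=2^n|\int_I\varphi\,dM^n|$. For the MRW, multiply this by $N_I^2$, where the $N_I$ are independent standard normal variables, independent of $P$. For the MFRW, take an independent Gaussian white noise $W$ with control measure $\mu$, and put

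$$\Phi_I^k(\varphi)=c_H2^{nH}\Big|\int_{l\le2^{-k}}l^{H-1}\Big(\int_{I\cap(t-l/2,\,t+l/2)}\varphi\,dM^n\Big)W(dt,dl)\Big|.$$

We allow $k=-\infty$. Since $\int_0^\infty l^{2H-4}(l-r)_+\,dl$ is a multiple of $r^{2H-2}$, the unrestricted integral has the covariance of the MFRW for a suitable $c_H$. In all three cases we can therefore realize the increments so that

$$\big(m_n^{h_0}|X(I)|\big)^{p_0}=\Phi_I^{-\infty}\big(e^{w_1-V_n/q_0}\big)^{q_0}.$$

We define $z_I^k=\Phi_I^k(e^{-(V_n-V_k)/q_0})^{q_0}$. Condition [O1] holds by scaling, and because $z_I^k$ involves only the noise at points $(t,l)$ with $l\le2^{-k}$ whose interval meets $I$.

Each $\Phi_I^k$ is a seminorm in $\varphi$, independent of $\mathcal F_n$ and of $w_1$. For some $s>q_0$, for deterministic $\varphi$ and for $k'\le k\le n$,

$$\|\Phi_I^k(\varphi)\|_s\le C\sup|\varphi|,\qquad\|\Phi_I^k(\varphi)-\Phi_I^{k'}(\varphi)\|_s\le C2^{-c(n-k)}\sup|\varphi|.\tag{4.2}$$

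The first bound follows from the moments of $M[0,1]$ and from Lemma 4.1. These moments pass to $M^0$ because $M\ge(\inf_Qe^{w_1})M^0$ on $Q$, with an independent positive factor. The second bound is trivial except for the MFRW. In that case, the scales $l>2^{-k}$ contribute a conditional variance at most

$$C2^{-(n-k)(2-2H)}\big(2^nM^n(I)\sup|\varphi|\big)^2 .$$

For $\varphi>0$ we also have $\mathbb P(\Phi_I^0(\varphi)\ge c\inf\varphi)\ge c$. For the MFRW, this follows by keeping only the scales $l\le2^{-n}$ in the conditional variance. Together with (4.2), it proves [O3].

To prove [O2], condition on $\mathcal F_n$. Use (4.2), Hölder's inequality, and the bounds $(y-y')y^{q_0-1}\le y^{q_0}-y'^{q_0}\le q_0(y-y')y^{q_0-1}$ for $y\ge y'\ge0$. The conditional mean of $|z_I-e^{-V_k(x_I)}z_I^k|$ is then at most

$$C\Big[\sup_Ie^{-V_k}-\inf_Ie^{-V_k}+2^{-c(n-k)}\sup_Ie^{-V_k}\Big]\sup_Ie^{-(V_n-V_k)}.$$

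Lemma 2.2 gives [O2]. The same computation, with $q_0w_1$ in place of $-V_k$ and with the indices $(k',k)=(-\infty,0)$, gives the stated bound. $\square$

4.2. *The linearization effect.* We can now describe the $L^p$-variations at every order $p\ge p_0$.

THEOREM 4.1. *Let $X$ be the MRM, the MRW or the MFRW. There are constants $c_p\in(0,\infty)$, for $p_0\le p\le\infty$, such that the following holds.*

1. *$\sqrt n\,m_n^{\zeta(p_0)}S_n(p_0)\to c_{p_0}Z$ in probability.*
2. *If $P$ is nonlattice, then for every $p>p_0$,*
$$n^{3p/(2p_0)}\,m_n^{1+ph_0}\,S_n(p)\Rightarrow(c_pZ)^{p/p_0}\,\mathcal S_{p_0/p}.$$
3. *If $P$ is nonlattice, then*
$$n^{3/(2p_0)}\,m_n^{h_0}\max_j|\Delta X_j|\Rightarrow(c_\infty Z/\mathbf e)^{1/p_0}.$$

PROOF. Put $\beta=p/p_0\in[1,\infty]$. By Lemma 4.2, the $\ell^\beta$ norms of $((m_n^{h_0}|X(I)|)^{p_0})_I$ and of $(e^{q_0w_1(x_I)}z_I)_I$ differ by $O(2^{-cn})$ in $L^1$. This is negligible even after multiplication by $n^{3/2}$. Condition on $w_1$ and apply Corollary 3.1 with $f=e^{q_0w_1}$. $\square$

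Taking logarithms gives the behavior of the moment estimator.

COROLLARY 4.1. *If $P$ is nonlattice and $p>p_0$, then*

$$\hat\zeta_n(p)=1+ph_0+\frac{3p}{2p_0}\,\frac{\log\log m_n}{\log m_n}+\frac{e_n}{\log m_n},$$

*where $e_n\Rightarrow-\frac p{p_0}\log(c_p'Z)-\log\mathcal S_{p_0/p}$ for a constant $c'_p>0$. At $p=p_0$ the expansion holds with $1/2$ in place of $3p/(2p_0)$, and $e_n$ converges in probability.*

Thus the slope seen in the linearized range exceeds $h_0$ by a deterministic term of order $\log\log m_n/\log m_n$. Asymptotically this term dominates the fluctuations, which are not Gaussian.

The same estimates settle the existence of the MFRW under strong intermittency. The range below is strictly larger than the range $H>\theta(2)$ of [18], and it includes its endpoint.

COROLLARY 4.2. *Let $P$ be nonlattice and $q_0<2$. The conditional variance of the MFRW on $[0,1]$ is a.s. finite if $H\ge\psi'(q_0)$, and a.s. infinite if $H<\psi'(q_0)$.*

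PROOF. Since $w_1$ is bounded on $[0,1]$, we may replace $M$ by $M^0$. For the MRM observable and $\beta=2/q_0$,

$$2^{k(2-2H)}\Sigma_k=2^{2k(\psi'(q_0)-H)}R_k^\beta .$$

By Lemma 3.2, $\sum_k\mathbb E\min(1,R_k^\beta)\le2\sum_kv_k(0)<\infty$. So $\sum_kR_k^\beta<\infty$ a.s., and (4.1) gives the first assertion. If $H<\psi'(q_0)$, the displayed quantity tends to infinity in probability by Corollary 3.1(2), and (4.1) gives the second. $\square$
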